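\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\kl}[1]{\underline{H}_{#1}}
\newcommand{\pH}[1]{{}^{p}\mathcal{H}^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hgt}{ht}
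\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\id}{id}

\title{The 2-braid group and the lower cells\\ of an infinite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jensen proved that a braid group of finite type acts faithfully on a categorified left cell module of $\af$-value one. We study all left cells of an infinite irreducible Coxeter group. For affine Weyl groups, groups with an infinite label, groups of rank three and groups with complete Coxeter graph, we show that the action on \emph{every} non-trivial categorified left cell module is faithful, already on objects. For the other infinite irreducible groups we deduce the same statement from a special case of Lusztig's conjecture that every two-sided cell meets a finite parabolic subgroup. In finite type the statement is false.
\end{abstract}

\section{Introduction}

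Rouquier \cite{Ro} attached to each element $\beta$ of a generalized braid group an invertible complex $F_\beta$ of Soergel bimodules, and conjectured that $F_\beta$ determines $\beta$. In type $A$ this follows from work of Khovanov and Seidel \cite{KS}, and in types $ADE$ from work of Brav and Thomas \cite{BT}. Jensen \cite{Je} proved it in all finite types. He let $F_\beta$ act on a categorified left cell module and recovered the Garside normal form of a positive braid from the highest perverse cohomology. Faithful actions of the same kind are known in affine type $A$ \cite{GTW} and for free groups \cite{Lic}.

All these actions belong to one two-sided cell, the cell $C$ of non-trivial elements with a unique reduced expression. However, every left cell $L$ has a categorified cell module $\cC_L$, and one may ask how much of the braid group it sees. The answer for $C$ does not settle this, because $\cC_L$ is only a subquotient of the category of Soergel bimodules. Already for the symmetric group $S_4$ there is a two-element cell on which $\sigma_1^{-1}\sigma_3$ fixes every indecomposable object (Example~\ref{ex:S4}).

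Our main result concerns infinite irreducible Coxeter groups. For any left cell $L\neq\{1\}$, we show that \emph{a braid fixing all indecomposable objects of $\cC_L$ is trivial}, provided that the group is affine, has an infinite label, has rank three, or has complete Coxeter graph (Corollary~\ref{cor:main}). In arbitrary infinite irreducible type we prove this under one hypothesis: each two-sided cell above or containing $L$ which has finitely many right cells meets a finite standard parabolic subgroup (Theorem~\ref{thm:main}). Lusztig conjectures that all two-sided cells meet such a subgroup \cite[13.12]{Lu3}. We have not been able to remove this hypothesis in general.

The new step is a comparison between different cells. Sequences of linear complexes in one cell, taken modulo suitably bounded sequences, carry an action of a strictly higher cell. Thus a bound for perverse degrees on one cell gives a bound on a higher one. The difficulty is to ensure that the higher cell is not $\{1\}$. For this we use the relative Hodge--Riemann relations of Elias and Williamson \cite{EW3} and deformations of linear complexes over the Tits cone. After finitely many steps we arrive at $C$. There we combine Jensen's theorem with the harmonic heights introduced in the preprint \cite{Op} on the $K(\pi,1)$ conjecture. We prove what we need about $C$ in full, but the method of that part is due to \cite{Op}. Our contribution is the passage to the other cells.

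\subsection{Structure of the paper}
\begin{description}
\item[Sections \ref{sec:cells} to \ref{sec:braid}] We fix notation and list the known results that we use.
\item[Section \ref{sec:HR}] We attach a positive harmonic polynomial to each indecomposable Soergel bimodule.
\item[Section \ref{sec:modules}] We study the simple quotients of categorified cell modules and find linear complexes of arbitrarily large Loewy length in them.
\item[Section \ref{sec:C}] We treat the cell $C$.
\item[Section \ref{sec:main}] We compare different cells and prove the main theorem.
\end{description}

\subsection{The Hecke algebra and cells}\label{sec:cells}

Throughout, $(W,S)$ is an irreducible Coxeter system with $S$ finite. A subset $T\subseteq S$ is \emph{spherical} if $W_T$ is finite. Put $c_{st}=2\cos(\pi/m_{st})$ for $s\ne t$. Let $A$ be the matrix with diagonal entries $2$ and other entries $-c_{st}$, and let $A_T$ be its submatrix on $T$. We use Vinberg's lemma \cite[Chapter 4]{Ka} in the following form, with inequalities read coordinatewise.
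\begin{itemize}
\item[(V)] If $T$ is spherical, then $A_T^{-1}\geq0$. If $T$ is connected and $0\neq A_Tz\geq 0$ for some $z\geq0$, then $T$ is spherical. If $W$ is neither finite nor affine, then $Az<0$ for some $z>0$.
\end{itemize}

Write $\kl{x}\kl{y}=\sum_z h_{x,y,z}\kl{z}$ in the Kazhdan--Lusztig basis. The cell preorders are oriented so that $\{1\}$ is the highest cell. Lusztig's $\af$-function is bounded \cite{CH} and positivity holds \cite{EW1}. Hence the results of \cite[Chapters 14, 15, 18]{Lu3} apply. For a two-sided cell $J$ they give:
\begin{itemize}
\item[(C1)] The function $\af$ is constant on $J$, and $\af(z)>\af(y)$ if $z<_{LR}y$. Only powers $v^i$ with $|i|\leq\af(z)$ occur in $h_{x,y,z}$. Elements of $J$ which are comparable for $\leq_L$ (resp.\ $\leq_R$) lie in the same left (resp.\ right) cell.
\item[(C2)] The coefficients of $v^{\af(J)}$ in the $h_{x,y,z}$ are the structure constants of a ring with basis $(t_x)_{x\in J}$. The coefficient of $t_{z^{-1}}$ in $t_xt_y$ is invariant under cyclic permutation of $x,y,z$. The left cell of $u$ contains a unique distinguished involution $d_u$, and $t_ut_{d_u}=t_u$. For $d$ distinguished, the coefficient of $t_d$ in $t_{u^{-1}}t_x$ is $1$ if $(x,d)=(u,d_u)$ and $0$ otherwise.
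\item[(C3)] If $y\sim_R y'$, then $t_{y'}$ occurs in some $t_yt_z$. For any $y,y'\in J$, the element $t_{y'}$ occurs in some $t_ut_yt_z$. Each left cell in $J$ meets each right cell in $J$.
\item[(C4)] Identify $t_x$ with $\kl{x}$ in the two-sided cell module. Then the action of the Hecke algebra on either side commutes with multiplication by the $t_z$ on the other side.
\end{itemize}

The set $C$ is a two-sided cell with $\af(C)=1$. An element of $C$ has a unique left descent, its \emph{type}, and the right cells in $C$ are the sets of elements of a given type \cite[Proposition 3.8]{Lu1}. Any $w\notin C\cup\{1\}$ has a reduced expression containing the longest element $w_{st}$ of a finite dihedral parabolic subgroup. Therefore
\begin{equation}\label{eq:dihedral}
w\leq_{LR}w_{st}\qquad\text{and}\qquad \af(w)\geq\af(w_{st})=m_{st}\geq2 .
\end{equation}

Specializing at $v=-1$ gives an action of $W$ on $\Z[J]$. Explicitly, $s\cdot[y]=-[y]$ if $sy<y$, and $s\cdot[y]=[y]+\sum_{z\in J}h_{s,y,z}[z]$ otherwise.

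\subsection{Soergel bimodules}

Let $\h$ be Soergel's real realization of $(W,S)$, as in \cite{EW1,EW3}. The space $\h^*$ has a non-degenerate invariant symmetric form with $(\lambda,\alpha_s)=\langle\lambda,\alpha_s^\vee\rangle$. We call $\lambda$ \emph{dominant} if $(\lambda,\alpha_s)\geq0$ for all $s$. The strict inequalities define the open chamber $\h^*_+$.

Let $R=S(\h^*)$, with $\h^*$ in degree $2$, and let $\cB$ be the category of Soergel bimodules. Its indecomposable objects are the $B_x(m)$, and $B_x$ has class $\kl{x}$. Morphisms $B_x\to B_y$ have non-negative degree congruent to $\ell(x)-\ell(y)$ modulo $2$, and those of degree $0$ are the multiples of the identity \cite{EW1}. Moreover $\Hom^\bullet(R,B_z)$ lives in degrees $\geq\af(z)$. Its part of degree $\af(z)$ is one-dimensional if $z$ is distinguished, and zero otherwise. Unless we say otherwise, polynomials act on bimodules by left multiplication.

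Let $V_z(B)$ be the graded multiplicity space of $B_z$ in $B$, so that $V_z^i(B)$ counts the summands $B_z(-i)$. The intersection forms induce a non-degenerate form on $V=V_z(B_xB_y)$, and $R$ acts on $V$ by multiplication between the two factors. The main theorem of \cite{EW3} is:
\begin{itemize}
\item[(HR)] For $\mu\in\h^*_+$ and $i\geq0$, the map $\mu^i\colon V^{-i}\to V^i$ is bijective. The form $\langle-,\mu^i-\rangle$ on $V^{-i}\cap\ker\mu^{i+1}$ is definite of sign $(-1)^{(\ell(x)+\ell(y)-\ell(z)-i)/2}$.
\end{itemize}

For a two-sided cell $J$, let $\cC_J$ be the graded additive category generated by the $B_y$ with $y\in J$, modulo the morphisms factoring through bimodules from cells below $J$. The category $\cB$ acts on it on both sides. For a left cell $L\subseteq J$, the full subcategory $\cC_L$ generated by the $B_y$ with $y\in L$ is stable under the left action. It is the \emph{categorified left cell module}. For $L\subseteq C$ this is the construction of \cite{Je}.

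\subsection{Braid groups and the perverse filtration}\label{sec:braid}

Let $Br$ be the braid group of $(W,S)$, with generators $\sigma_s$. Let $Br_T$ and $Br_T^+$ be the subgroup and submonoid generated by the $\sigma_s$ with $s\in T$. The Rouquier complexes of $\sigma_s$ and $\sigma_s^{-1}$ are $F_s=(B_s\to R(1))$ and $E_s=(R(-1)\to B_s)$, with $B_s$ in degree $0$. They give triangles
\begin{equation}\label{eq:tri}
X(1)[-1]\to F_sX\to B_sX\to{},\qquad B_sX\to E_sX\to X(-1)[1]\to{}.
\end{equation}
If $sy<y$, then $B_sB_y\cong B_y(1)\oplus B_y(-1)$, $F_sB_y\cong B_y(-1)$ and $E_sB_y\cong B_y(1)$. If $sy>y$, then $B_sB_y$ is a sum of unshifted $B_z$ with $sz<z$.

We recall the perverse t-structure \cite[Section 4]{Je}, which exists on the homotopy category of each subquotient of $\cB$ used below. The \emph{terms} of a complex are the indecomposable summands occurring in its minimal complex. The \emph{perverse degree} of $B_y(m)[-n]$ is $n-m$. It is preserved by the \emph{perverse shifts} $(n)[-n]$. The subcategory $K^{\leq0}$ consists of the complexes whose terms have perverse degree $\leq0$. The heart consists of the \emph{linear} complexes, whose terms have perverse degree $0$. Its objects have finite length, and the composition factors of $\pH{k}(X)$ correspond to the terms of $X$ of perverse degree $k$. The functor $E_s$ is right t-exact.

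Let $\tp X$ be the largest perverse degree of a term of $X$. For $F\in K^b(\cB)$ put
\[ \tp_J F=\sup_{y\in J}\tp(FB_y),\qquad\text{computed in }K^b(\cC_J). \]
Then $\tp(FX)\leq\tp_JF+\tp X$ on $K^b(\cC_J)$. By (C1), tensoring with any $B_z$, on either side, changes perverse degrees by at most $\af(J)$. We call a subgroup $N\subseteq Br$ \emph{bounded on $J$} if $\sup_{\beta\in N}\tp_JF_\beta<\infty$.

\begin{lem}\label{lem:rightcell}
The number $\tp(FB_y)$ depends only on the right cell of $y\in J$. Hence $\tp_JF$ can be computed on any one left cell in $J$.
\end{lem}
\begin{proof}
Let $a=\af(J)$ and $y'\sim_Ry$. By (C3), $B_{y'}(-a)$ is a summand of some $B_yB_z$. Thus $\tp(FB_{y'})+a\leq\tp(FB_yB_z)\leq\tp(FB_y)+a$. The second claim follows from (C3).
\end{proof}

The part of Jensen's main theorem \cite[Section 5]{Je} that we need now reads:
\begin{itemize}
\item[(G)] For a positive braid $\gamma$, the number of Garside factors of $\gamma$ is $\tp_CF_\gamma$.
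\end{itemize}
Jensen works with the geometric representation in place of $\h$. Base change to that representation preserves the indecomposable bimodules \cite{Li}, and hence minimal complexes. So the choice affects neither (G) nor our main theorem.

\section{Consequences of the Hodge--Riemann relations}\label{sec:HR}

Fix a two-sided cell $J\neq\{1\}$ and put $a=\af(J)$. The category $\cB$ is pivotal \cite{EW2}, with $B_y^\vee=B_{y^{-1}}$. For a homogeneous endomorphism $f$ of $B$, let $\tr f\in R$ be the composite
\[ R\xrightarrow{\ \mathrm{cup}\ }B^\vee B\xrightarrow{\ 1\otimes f\ }B^\vee B\xrightarrow{\ \mathrm{cap}\ }R .\]
We have $\tr(fg)=\tr(gf)$, and $\tr$ is linear for right multiplication by $R$. The operators $\tau_B\colon r\mapsto\tr(r\cdot\id_B)$ on $R$ satisfy
\begin{equation}\label{eq:tau}
\tau_{BB'}=\tau_{B'}\tau_B,\qquad \tau_{B_s}=1-s .
\end{equation}
The polynomials in the next lemma are analogues of Joseph's Goldie rank polynomials \cite{Jo}.

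\begin{lem}\label{lem:poly}
There are non-zero $q_d\in R$ of degree $2a$, indexed by the distinguished involutions in $J$, such that the following holds for $y\in J$ and $d=d_y$.
\begin{enumerate}
\item The trace of an endomorphism of $B_y$ is zero in degree $<2a$, and lies in $\R q_d$ in degree $2a$.
\item Define a polynomial $p_y$ on $\h^*$ by $\tau_{B_y}(\mu^a)=(-1)^{\ell(y)}p_y(\mu)\,q_d$. Then $p_y>0$ on $\h_+^*$, and $\partial_\nu p_y\geq0$ on $\h^*_+$ for every dominant $\nu$.
\item The polynomial $p_y$ is harmonic, and $[y]\mapsto p_y$ is $W$-equivariant.
\end{enumerate}
\end{lem}
\begin{proof}
The summands of $B_{y^{-1}}B_y$ are of the form $B_z(j)$ with $j\leq\af(z)$. By (C2) only one of them receives a non-zero morphism from $R$, namely the single copy of $B_d(a)$. So $\mathrm{cup}=\iota\circ c$, where $c\colon R\to B_d(a)$ is a fixed non-zero morphism and $\iota=\iota_y\colon B_d(a)\to B_{y^{-1}}B_y$ is split injective.

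Cut $B_y$ and $B_{y^{-1}}$ out of Bott--Samelson bimodules by a self-adjoint idempotent and its rotation. Taking adjoints for the intersection forms turns diagrams upside down, so $\mathrm{cap}=c^*\iota^*$. The endomorphism $\iota^*(1\otimes f)\iota$ of $B_d$ has degree $\deg f-2a$. Hence $\tr f=0$ if $\deg f<2a$, and
\[ \tr f=\langle\iota,(1\otimes f)\iota\rangle\; c^*c\qquad\text{if }\deg f=2a . \]
Here $\iota$ is viewed as a basis of $V^{-a}$, where $V=V_d(B_{y^{-1}}B_y)$. The polynomial $c^*c$ is the value of the local intersection form of $B_d$ at the identity on the generator of lowest degree of the costalk. It is non-zero by the local hard Lefschetz theorem and Hodge--Riemann relations \cite[Theorems 1.1, 1.2]{Wi}. Put $q_d=(-1)^{(\ell(d)+a)/2}c^*c$. Then (i) holds, and (HR) gives $p_y>0$ on $\h^*_+$.

Let $a\geq2$ and $\mu\in\h^*_+$. If $\partial_\nu p_y(\mu)=0$, then $\mu^{a-1}$ kills $\nu\iota\in V^{2-a}$, and (HR) gives $\partial_\nu^2p_y(\mu)\leq0$. For a positive homogeneous function this says that $p_y^{1/a}$ is concave on $\h^*_+$. The same is trivially true for $a=1$. A positive concave function on a ray is non-decreasing, which proves (ii).

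Let $Q\in R^W$ be the quadratic invariant given by the form. Since $Q$ acts in the same way on the left and on the right, $\tau_{B_y}(Q\mu^{a-2})=\tau_{B_y}(\mu^{a-2})Q=0$. Thus $p_y$ is harmonic. Equivariance follows from \eqref{eq:tau}, because lower cells do not contribute in degree $2a$.
\end{proof}

\begin{prop}\label{prop:infty}
If $m_{st}=\infty$ for some $s,t\in S$ and $a\geq2$, then $J$ contains infinitely many right cells.
\end{prop}
\begin{proof}
By \eqref{eq:tau}, the operators $\tau_{B_y}$ and $\tau_{B_{y^{-1}}}$ on $S^a(\h^*)$ are transposes of each other. The image of the second is spanned by $q_{d_{y^{-1}}}$. So the line $\R p_y$ depends only on the right cell of $y$. Suppose that there are only finitely many such lines, and let $P$ be their span.

An element of $J$ with left descent $s$ or $t$ belongs to a string $y_1,y_2,\dots$. Here $y_n$ is an alternating word of length $n$ in $s,t$, with fixed last letter, times a fixed minimal coset representative. No element has both descents $s$ and $t$. So \cite[2.3.e]{KL} gives $B_rB_{y_n}\cong B_{y_{n-1}}\oplus B_{y_{n+1}}$ for the ascent $r\in\{s,t\}$ of $y_n$, with $y_0$ omitted. In particular the string lies in one left cell. For $\theta=st$ and $n\geq3$ we get
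\[ p_{y_{n+2}}+p_{y_{n-2}}=(\theta+\theta^{-1})\,p_{y_n}. \]
As $\theta$ is unipotent on $\h^*$, the sequence $p_{y_n}$ is polynomial in $n$ for each parity of $n$. It lies in finitely many lines, hence in one line for each parity. So the $p_{y_n}$ span a $\theta$-stable space of dimension at most $2$, which is killed by $(\theta-1)^2$. The sum of these spaces over all strings contains $(s-1)P+(t-1)P$. Therefore $(\theta-1)^3P=0$, and $p(\theta^n\mu)=O(n^2)$ for all $p\in P$.

Put $\zeta=\alpha_s+\alpha_t$. Then $\theta^n\mu=-n^2(\mu,\zeta)\zeta+O(n)$. Since $a\geq2$, all $p\in P$ vanish at $\zeta$, and hence on $W\zeta$.

The rank of $W$ is at least $3$, so $W$ is neither finite nor affine. Let $E$ be the span of the roots and $\bar E$ its quotient by the radical. The image of $\zeta$ in $\bar E$ is non-zero and isotropic, and $\dim\bar E\geq3$. An element $\nu\in E^\perp$ is $W$-invariant, so $\tau_{B_y}(\nu\mu^{a-1})=0$, that is, $\partial_\nu p_y=0$. Thus $p_y$ is a polynomial in the forms $(\alpha_r,-)$, and it restricts to a harmonic polynomial on $\bar E$. This restriction is non-zero, since $E$ meets $\h^*_+$ by (V).

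By the theorem of Benoist and de la Harpe \cite{BH}, the image of $W$ is Zariski dense in $O(\bar E)$. So the restriction of $p_y$ vanishes on the isotropic cone and is divisible by the quadratic form. This is impossible for a non-zero harmonic polynomial.
\end{proof}

\section{Categorified cell modules}\label{sec:modules}

\subsection{The simple quotient}

By Lemma~\ref{lem:poly}(i), the trace in degree $2a$ is defined on $\cC_J$. Let $\cN$ be the ideal spanned by the homogeneous morphisms $f$ with $\tr(gf)=0$ whenever $\deg f+\deg g=2a$. Partial traces show that $\cN$ is stable under the left action of $\cB$. Put
\[ \cM=\cC_J/\cN . \]
Lemma~\ref{lem:poly} shows that no $B_y$ with $y\in J$ becomes zero in $\cM$, so minimal complexes stay minimal. It also shows that right multiplication by $\h^*$ is zero in $\cM$. Each non-zero homogeneous morphism to $B_y$ can be precomposed to give $\mu^a\id_{B_y}$, for a fixed $\mu\in\h^*_+$.

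\emph{For the rest of this section, $J$ has finitely many right cells.} Part (iii) below is a version of the projectivity theorem of \cite{KMMZ} for finitary $2$-categories. See \cite{MMV} for the general theory in infinite type.

\begin{lem}\label{lem:proj}
\begin{enumerate}
\item For $x\in J$, the space $\bigoplus_{u\in J}\Hom^\bullet_\cM(B_u,B_x)$ is finite-dimensional, and only $u\sim_Lx$ contribute.
\item If $x\sim_Rx'$, there is a graded additive endofunctor $\Theta$ of $\cM$ with the following properties. It commutes with left multiplication by $R$, it sends each $B_y$ to a sum of unshifted $B_w$ with $w\sim_Ry$, and $B_{x'}$ is a summand of $\Theta B_x$.
\item For $x\in J$ and $X\in K^b(\cM)$, the minimal complex of $B_xX$ has zero differential.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d=d_u$. We claim that $f\mapsto(1\otimes f)\iota_u$ induces an isomorphism
\begin{equation}\label{eq:hom}
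\Hom^i_\cM(B_u,B_x)\cong V_d^{i-a}(B_{u^{-1}}B_x).
\end{equation}
The map is well defined because $\cN$ is stable under the left action and contains no identity. It is injective by the formula for the trace in the proof of Lemma~\ref{lem:poly}. Given a homogeneous $j\colon B_d\to B_{u^{-1}}B_x$ in $\cB$, adjunction provides $f$ with $(1\otimes f)\iota_uc=jc$. Then $j-(1\otimes f)\iota_u$ is not injective, so its class in the multiplicity space is zero. This proves \eqref{eq:hom}.

Put $d'=d_{u^{-1}}$, and for $z\in J$ write $t_xt_{z^{-1}}=\sum_w\gamma_wt_w$. Using (C4), compute the coefficient of $t_d$ in $(t_{u^{-1}}t_{d'})\kl{x}$ and in $\kl{u^{-1}}(t_xt_{z^{-1}})$ in two ways. By (C2) this gives
\begin{equation}\label{eq:P15}
h_{u^{-1},x,d}=h_{d',x,u},\qquad h_{u^{-1},x,z}=\sum_w\gamma_w\,h_{u^{-1},w,d}.
\end{equation}
There are finitely many $d'$, so the first identity proves (i).

By a module we mean a graded contravariant linear functor from $\cM$ to graded vector spaces. The projective module $P_w=\Hom^\bullet_\cM(-,B_w)$ is finite-dimensional, and its socle is spanned by $\mu^a\id_{B_w}$. For $X\in\cM$ consider the module
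\[ N_z(X)\colon B\longmapsto V_z(B^\vee X). \]
It is well defined and functorial in $X$, because $\cN$ acts by zero in the variable $X$ and, by duality, in the variable $B$. By (C2), the part of $N_z(B_x)(B_w)$ of degree $-a$ has dimension $\gamma_w$. We get a map $\bigoplus_wP_w(a)^{\oplus\gamma_w}\to N_z(B_x)$. It is injective on the socle by (HR), and therefore bijective by \eqref{eq:hom} and \eqref{eq:P15}.

Thus $N_z(X)(-a)$ is represented by an object $\Theta_zX$, and $\Theta_zB_x\cong\bigoplus_wB_w^{\oplus\gamma_w}$. Left multiplication by $r\in R$ on $X$ and on $B$ induce the same map on $V_z(B^\vee X)$. So $\Theta_z$ commutes with left multiplication, and (ii) follows from (C3).

Finally, $B_x$ acts on modules by the exact functor $(B_xN)(B)=N(B_{x^{-1}}B)$, which extends its action on $\cM$. It sends the simple module $B\mapsto V_z(B)^*$ to $N_{z^{-1}}(B_x)$, which is projective. So it sends all finite-dimensional modules to projective ones. Hence $B_xX$ is a bounded complex of projective modules with projective cohomology, and such a complex splits.
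\end{proof}

\subsection{Curved objects}

For $\lambda\in\h^*$, a \emph{$\lambda$-object} is a finite sum $X\in\cM$ of unshifted $B_y$, together with an endomorphism $\delta$ of degree $1$ such that $\delta^2=\lambda\cdot\id_X$. It has a class $[X]\in\Z[J]$. We call a $\lambda$-object or a complex \emph{$s$-finite} if $sy<y$ for all $B_y$ occurring in it. For a $\lambda$-object this is equivalent to $s[X]=-[X]$.

The next lemma is modelled on the reflection functors of \cite{CBH}. Its proof uses curved Rouquier complexes as in \cite{GH}.

\begin{lem}\label{lem:refl}
If $X$ is a $\lambda$-object and $(\lambda,\alpha_s)\neq0$, there is an $s\lambda$-object of class $s[X]$.
\end{lem}
\begin{proof}
Let $m\colon B_s\to R(1)$ and $\eta\colon R(-1)\to B_s$ be the differentials of $F_s$ and $E_s$. Put $\kappa=-(\lambda,\alpha_s)$ and define
\[ Y=B_sX\oplus X,\qquad D=\begin{pmatrix}-1\otimes\delta&\kappa\,\eta\otimes1\\ m\otimes1&\delta\end{pmatrix}. \]
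We have $m\eta=\alpha_s$ and $\eta m=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$, and $\lambda+\frac\kappa2\alpha_s$ is $s$-invariant. It follows that $D^2=s\lambda\cdot\id_Y$.

Write $X=X'\oplus X''$, where $X'$ collects the $B_y$ with $sy<y$. Then $B_sX'\cong X'(1)\oplus X'(-1)$. Let $i\colon X'(1)\to Y$ and $\pi\colon Y\to X'(-1)$ be the inclusion and the projection. Since $F_sX'\cong X'(-1)$, the map $(i,Di)\colon X'(1)\oplus X'\to Y$ is split injective. Since $E_sX'\cong X'(1)$ and $\kappa\neq0$, the map $(\pi,\pi D)\colon Y\to X'(-1)\oplus X'$ is split surjective.

The image of the first map and the kernel of the second are $D$-stable. Moreover $\pi i=\pi D^2i=0$, and $\pi Di=0$ for degree reasons. So the image lies in the kernel. The quotient is an $s\lambda$-object of class $[X]+[B_sX'']-2[X']=s[X]$.
\end{proof}

\begin{lem}\label{lem:wall}
Let $a\geq2$, and let $\lambda$ be dominant with stabilizer $\langle s\rangle$. Then every $\lambda$-object is zero.
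\end{lem}
\begin{proof}
Let $X=\bigoplus B_y^{\oplus n_y}$ be a non-zero $\lambda$-object. By Lemma~\ref{lem:proj}(i) we may assume that it involves only one left cell. The involution $e$ acting by $(-1)^{\ell(y)}$ on $B_y$ anticommutes with $\delta$. Hence
\[ \tr(e\delta^2\mu^{a-1})=\tr(\delta e\delta\mu^{a-1})=-\tr(e\delta^2\mu^{a-1}), \]
which gives $\sum_yn_y\,\partial_\lambda p_y=0$. Choose $y$ with $n_y>0$. By Lemma~\ref{lem:poly}(ii), $\partial_\lambda p_y=0$. For small $\nu\in\alpha_s^\perp$ both $\lambda+\nu$ and $\lambda-\nu$ are dominant, so $\partial_\nu p_y=0$ as well. Thus $p_y$ is a non-zero multiple of $(\alpha_s,-)^a$. For $a\geq2$ this is not harmonic.
\end{proof}

\begin{prop}\label{prop:loewy}
Assume that $W$ is infinite, that $a\geq2$, and that $J$ meets a finite standard parabolic subgroup. Then for some $s$ there are $s$-finite linear complexes over $\cM$ of arbitrarily large Loewy length.
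\end{prop}
\begin{proof}
All $m_{st}$ are finite by Proposition~\ref{prop:infty}. Suppose that the Loewy lengths are bounded for every $s$. Let $Z_s$ be the set of those $\lambda$ for which a non-zero $s$-finite $\lambda$-object exists. Lemma~\ref{lem:refl} gives $Z_s\subseteq\alpha_s^\perp$, since the class of an object cannot be negative.

\emph{Step 1: $Z_s$ is Zariski closed.}
Form the quiver whose vertices are the $y\in J$ with $sy<y$ and whose arrows are bases of the spaces $\Hom^1_\cM(B_y,B_{y'})$. It is locally finite by Lemma~\ref{lem:proj}(i) and the trace pairing. An $s$-finite $\lambda$-object is a finite-dimensional representation of this quiver satisfying the coordinates of the equation $\delta^2=\lambda$. These relations are quadratic in the arrows and linear in $\lambda$. They define a graded algebra $\Lambda$ over the ring $\mathcal O$ of polynomial functions in $\lambda$, whose generators have degree $2$.

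Let $\bar\Lambda$ be the fibre of $\Lambda$ at $\lambda=0$. Its finite-dimensional graded modules are the $s$-finite linear complexes. As their Loewy lengths are bounded, $\bar\Lambda e_y$ is finite-dimensional for each vertex idempotent $e_y$. By the graded Nakayama lemma, $\Lambda e_y$ is a finitely generated $\mathcal O$-module. Its support is closed, and consists of those $\lambda$ for which $B_y$ occurs in an $s$-finite $\lambda$-object. By Lemma~\ref{lem:proj}(ii) this support depends only on the right cell of $y$. So $Z_s$ is a finite union of closed sets.

\emph{Step 2: only finitely many stabilizers of minimal rank occur.}
Let $\Omega\subseteq\h^*$ be the set of $W$-translates of dominant elements with finite stabilizer. It is the interior of the Tits cone. Each of its points has a neighbourhood in which all stabilizers are contained in its own.

Take $y\in J\cap W_I$ with $I$ spherical, and a dominant $\lambda$ with stabilizer $W_I$. Left and right multiplication by $\lambda$ agree on $B_y$, so $B_y$ with $\delta=0$ is a $\lambda$-object. Thus some $Z_s$ meets $\Omega$. Let $r$ be the least rank of the stabilizer of a point of $\Omega\cap\bigcup_sZ_s$. Let $Z_s^r$ be the set of points of $\Omega\cap Z_s$ whose stabilizer has rank $r$.

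Let $Y$ be an irreducible component of the real Zariski closure of $Z_s^r$. By Step 1, $Y\subseteq Z_s$. Choose a non-singular point $\lambda$ of $Y$ in $Z_s^r$. By minimality of $r$, all nearby points of $Y$ have the same stabilizer as $\lambda$. These points are Zariski dense in $Y$, so this stabilizer fixes $Y$ pointwise. It is therefore the stabilizer of every point of $Y\cap Z_s^r$. Hence the points of $\bigcup_sZ_s^r$ have only finitely many stabilizers.

\emph{Step 3: $W$ is finite.}
Write a point of $Z_s^r$ as $w\lambda$, where $\lambda$ is dominant with stabilizer $W_K$ and $w$ is minimal in $wW_K$. Let $\Phi_K^+$ be the set of positive roots of $W_K$. The roots in $w\Phi_K^+$ are positive and $\alpha_s$ is one of them. So $w^{-1}\alpha_s=\alpha_{s_0}$ for some $s_0\in K$. Lemma~\ref{lem:refl} applies, in both directions, at each step of a reduced expression of $w$. Thus $\lambda\in Z_{s_0}$, and $|K|\geq2$ by Lemma~\ref{lem:wall}.

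Call $u\in W$ \emph{admissible} if $u\Phi_K^+$ consists of positive roots and $u\alpha_{s_0}$ is a simple root $\alpha_{s'}$. In this case the same argument gives $u\lambda\in Z^r_{s'}$. By Step 2, the admissible elements have only finitely many restrictions to $\Phi_K^+$.

Let $\xi$ be the vector in the span of $\Phi_K^+$ with $(\xi,\alpha_{s_0})=0$ and $(\xi,\alpha_t)=1$ for $t\in K\setminus\{s_0\}$. It has positive norm. For admissible $u$, the vector $u\xi$ is a non-negative combination of simple roots. Choose $u$ so that the sum of its coefficients is maximal.

Suppose that $(u\xi,\alpha_t)<0$ for some $t$. Then $t\ne s'$. We apply the elementary move $n=w_{s't}s'$ of \cite{BrH}, which sends $\alpha_{s'}$ to a simple root. The positive roots made negative by $n$ are the positive roots of $\langle s',t\rangle$ other than $\alpha_{s'}$. They all pair negatively with $u\xi$. So none of them lies in $u\Phi_K^+$, and $nu$ is admissible. For the same reason each letter of $n$ increases the sum of the coefficients, contradicting the choice of $u$.

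Hence $u\xi$ is dominant. It is a non-negative combination of simple roots and has positive norm, so $W$ is finite by (V). This is a contradiction.
\end{proof}

\section{The perverse filtration on the cell $C$}\label{sec:C}

The aim of this section is Proposition~\ref{prop:C}. The harmonic extension of weighted multiplicities over spherical cosets, and its use as a height, are taken from \cite{Op}. We need only connectedness of sublevel sets, and we use no result of that paper.

Let $\cB_1$ be the quotient of $\cB$ by all $B_w$ with $w\notin C\cup\{1\}$, and let $X_\beta$ be the image of $F_\beta$ in $K^b(\cB_1)$. Exactly one term of $X_\beta$ is a shift of $R$, and it has perverse degree $0$. For any $X\in K^b(\cB_1)$, all terms of $B_sX$ have type $s$. So \eqref{eq:tri} shows:
\begin{equation}\label{eq:types}
\text{up to perverse shift, $F_s$ and $E_s$ change only the terms of type $s$.}
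\end{equation}

For $y\in C$, let $\dim y$ be the product of the numbers $\sin(j\pi/m_{st})/\sin(\pi/m_{st})$ over the maximal two-letter subwords of its reduced expression. Here $s,t$ are the letters and $j$ is the length of the subword, and the factor is $j$ if $m_{st}=\infty$. All factors are at least $1$, so sums of dimensions take finitely many values in each bounded interval.

If $y$ has type $t\neq s$, then $B_sB_y$ is the sum of those of $B_{sy}$ and $B_{ty}$ whose index lies in $C$ and has type $s$ \cite[Section 2]{Je}. Its total dimension is therefore $c_{st}\dim y$.

Fix $k\geq0$. Put $\epsilon=1$ if $k=0$ and $\epsilon=0$ otherwise. Let
\[ \cP_k=\{\beta\in Br\mid\tp X_\beta\leq k\},\qquad M(\beta)=\pH{k}(X_\beta). \]
Let $x_s(\beta)$ be the total dimension of the terms of type $s$ in $M(\beta)$. We compare linear complexes only up to perverse shift.

\begin{lem}\label{lem:layer}
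Let $\beta\in\cP_k$ and $s\in S$.
\begin{enumerate}
\item We have $\sigma_s^{-1}\beta\in\cP_k$ and $M(\sigma_s^{-1}\beta)\cong\pH{0}(E_sM(\beta))$. Moreover
\[ x_s(\beta)+x_s(\sigma_s^{-1}\beta)\geq\epsilon+\sum_{t\neq s}c_{st}\,x_t(\beta). \]
\item We have $\sigma_s\beta\in\cP_k$ if and only if $\pH{1}(B_sM(\beta))=0$. In this case $M(\sigma_s^{-1}\beta)$ surjects onto $M(\beta)$.
\item If $T$ is spherical, then $Br_T\beta\cap\cP_k=(Br_T^+)^{-1}\beta^*$ for a unique $\beta^*$. We call $\beta^*$ the \emph{maximum} of the coset.
\end{enumerate}
\end{lem}
\begin{proof}
The first claims in (i) hold because $E_s$ is right t-exact. The complex $E_sM(\beta)$ lives in perverse degrees $-1$ and $0$. By \eqref{eq:tri}, the alternating sum of the dimensions of its terms of type $s$ is $\epsilon+\sum_{t\ne s}c_{st}x_t(\beta)-x_s(\beta)$. This gives the inequality. Part (ii) follows from the long exact sequences of \eqref{eq:tri}.

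For (iii), consider the moves $\beta\mapsto\sigma_s\beta$ with $s\in T$ inside the intersection. Any two elements of the coset have a common lower bound for these moves, so by (i) the intersection is connected.

The moves terminate. Indeed, if $\gamma\in Br_T^+$ and $\gamma\beta\in\cP_k$, then $\tp_CF_\gamma\leq k+1+\tp_CF_{\beta^{-1}}$. By (G) this leaves finitely many $\gamma$.

The moves are also locally confluent. Suppose that $\sigma_s\beta$ and $\sigma_t\beta$ lie in $\cP_k$. Then $B_sX_\beta$ and $B_tX_\beta$ have top at most $k$. The functor $B_t$ preserves the perverse degree of terms of type $s$, and vice versa. So $\tp(B_yX_\beta)\leq k$ for all $y\in\langle s,t\rangle$. The Rouquier complex of the positive lift $\Delta$ of $w_{st}$ is linear \cite[Theorem 6.9]{EW1}, and hence $\Delta\beta\in\cP_k$. Now (iii) follows from Newman's lemma.
\end{proof}

A \emph{residue} is a coset $U=Br_T\beta$ which meets $\cP_k$, together with its spherical type $T$. Inclusions of residues are required to respect types. Define $z=z(U)\in\R^S$ by
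\[ z_t=x_t(\beta)\quad(t\notin T),\qquad (Az)_s=\epsilon\quad(s\in T). \]
By \eqref{eq:types} and (V), this vector is well defined and non-negative. The \emph{height} $\hgt U=\sum_sz_s$ takes finitely many values in each bounded interval.

A \emph{vertex} of $U$ is a residue $v\subseteq U$ of type $T\setminus\{i\}$ for some $i\in T$. We put $g(v)=z_i(v)-z_i(U)$, and call $v$ \emph{negative} if $g(v)<0$. Two distinct vertices are \emph{neighbours} if they share an element of $\cP_k$.

\begin{lem}\label{lem:convex}
Suppose that $U$ has a negative vertex. Then its negative vertices span a connected graph, and each vertex with $g=0$ has a negative neighbour.
\end{lem}
\begin{proof}
Let $\omega_i$, $i\in T$, be the fundamental weights in the reflection representation of $W_T$. For a reduced expression $w=s_1\cdots s_l$ put $\bar w=\sigma_{s_1}^{-1}\cdots\sigma_{s_l}^{-1}$. Each $\beta\in U\cap\cP_k$ defines an \emph{apartment}, in which the weight $w^{-1}\omega_i$ corresponds to the vertex $Br_{T\setminus\{i\}}\bar w\beta$.

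Extend $g$ linearly on each Weyl chamber to a function $g_\beta$. We have $\omega_s+s\omega_s=\sum_{t\in T\setminus\{s\}}c_{st}\omega_t$. So Lemma~\ref{lem:layer}(i) says that $g_\beta$ is convex across each wall, and thus $g_\beta$ is convex. It follows that both assertions hold inside any apartment containing a negative vertex.

Let $\beta^*$ be the maximum of $U$. Write the maximum of a vertex $v$ as $\gamma\beta^*$ with $\gamma\in(Br_T^+)^{-1}$, and call the length of $\gamma$ the \emph{depth} of $v$. If $\gamma$ is of the form $\bar w$, then $v$ lies in the apartment of $\beta^*$. Otherwise we can write $\gamma=\bar w\sigma_s^{-2}\gamma'$ with $ws>w$ and $\gamma'\in(Br_T^+)^{-1}$. Put $\beta=\sigma_s^{-1}\gamma'\beta^*$. Lemma~\ref{lem:layer} and right exactness give surjections
\begin{equation}\label{eq:fold}
M(\sigma_s^{-1}\beta)\twoheadrightarrow M(\beta),\qquad M(\gamma\beta^*)\twoheadrightarrow M(\bar w\beta).
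\end{equation}
Let $v'$ be the vertex through $\bar w\beta$ of the same type as $v$. Then $g(v')\leq g(v)$, the depth of $v'$ is smaller, and both vertices lie in the apartment of $\beta$. By induction on the depth, each negative vertex is joined through negative vertices to the apartment of $\beta^*$. This proves the first assertion.

For the second we use induction on $|T|$ and then on the depth. Let $g(v)=0$. The apartment of $\beta^*$ contains a negative vertex. So we may assume that we are in the situation of \eqref{eq:fold} and that $g_\beta\geq0$. Then $g(v')=0$, and $v'$ has a negative neighbour by induction.

If $u$ is a vertex with $g(u)=0$, then $z(u)=z(U)$. The values of $g$ on the neighbours of $u$ are then the values of the corresponding function on the vertices of the residue $u$. By induction on $|T|$, the property of having a negative neighbour passes from $u$ to each neighbour with $g=0$. The zero set of $g_\beta$ is a convex union of faces of Weyl chambers. Hence the property passes from $v'$ to $v$, unless their weights are opposite.

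In the remaining case the two weights span $\R\alpha_s$, since $s$ exchanges them. A non-negative convex homogeneous function vanishing on a line is invariant under translation along it. So $g_\beta$ is $s$-invariant, and $x_s(\sigma_s^{-1}\beta)=x_s(\beta)$. Thus both maps in \eqref{eq:fold} are isomorphisms. By Lemma~\ref{lem:layer}(ii), $\bar w\beta$ is then the maximum of $v'$. By Lemma~\ref{lem:layer}(i) and (iii), the same vectors $x$ occur on $v\cap\cP_k$ as on $v'\cap\cP_k$. So $v$ has a negative neighbour too.
\end{proof}

\begin{lem}\label{lem:unit}
If $X_\beta$ is a perverse shift of $R$, then $\beta=1$.
\end{lem}
\begin{proof}
Join two residues by an edge when one contains the other. Let $N(U)$ be the set of residues joined to $U$ which have smaller height. Put $b_s(U)=(Az(U))_s-\epsilon$.

For $U_0\subsetneq U$ of types $T_0\subsetneq T$, the vector $z(U_0)-z(U)$ is supported on $T$. By (V), the difference $\hgt U_0-\hgt U$ is therefore a combination with positive coefficients of the $g(v)$, where $v$ runs over the vertices of $U$ containing $U_0$. It is also such a combination of the $b_s(U_0)$ with $s\in T\setminus T_0$.

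\emph{Claim 1: $N(U)$ is empty or connected.}
A member of $N(U)$ contained in $U$ lies in a negative vertex. Two neighbouring negative vertices contain a common member of $N(U)$ of corank $2$. So these members are connected by Lemma~\ref{lem:convex}.

If $b_s(U)>0$, then $T\cup\{s\}$ is spherical by (V), and $U_s=Br_{T\cup\{s\}}U$ lies in $N(U)$. Each member of $N(U)$ containing $U$ contains such a $U_s$. Given two of them, $U_s$ and $U_t$, the set $T\cup\{s,t\}$ is again spherical by (V), and the corresponding residue lies in $N(U)$. Finally, each member contained in $U$ is joined to each member containing $U$.

\emph{Claim 2: if $U\subsetneq U'$ have the same height, then $N(U)$ and $N(U')$ are both empty, or both non-empty with connected union.}
If $z(U)\neq z(U')$, then $b_s(U)>0$ for some $s$ in the type of $U'$, and $U_s$ lies in both sets. If $z(U)=z(U')$, we may assume that $U$ is a vertex of $U'$, with $g(U)=0$. If some $b_s(U)>0$, then $U_s\in N(U)$ is joined to $U'_s\in N(U')$. Otherwise both sets consist of residues contained in $U'$. If either is non-empty, then $U'$ has a negative vertex. By Lemma~\ref{lem:convex}, $U$ has a negative neighbour, and this gives a common member of the two sets.

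Now $\{1\}$ and $\{\beta\}$ are residues of height $0$ for every $k$. For large $k$ they are joined by a path of residues. If the largest height on such a path is positive, the two claims allow us to lower it. So there is a path on which all heights are $0$.

Let $k>0$, let $U$ be a residue of type $T$ and height $0$, and let $\beta'\in U\cap\cP_k$. All terms of $M(\beta')$ have their type in $T$. The longest element $w_T$ has a reduced expression ending in any given $s\in T$. So right exactness gives $M(\bar w_T\beta')=0$, and $U$ meets $\cP_{k-1}$. Our path is thus a path of residues for $k-1$.

By descending induction we obtain a path of height $0$ for $k=0$. There $\epsilon=1$, so residues of height $0$ have empty type. The path is constant, and $\beta=1$.
\end{proof}

\begin{prop}\label{prop:C}
A normal subgroup $N\subseteq Br$ which is bounded on $C$ is trivial.
\end{prop}
\begin{proof}
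Let $\beta\in N$, and let $y\in C$ have type $s$. The element $\sigma_s^{-j}\beta\sigma_s^j$ of $N$ sends $B_y$ to $E_s^jF_\beta B_y(-j)$. By \eqref{eq:types}, a term of $F_\beta B_y$ of type different from $s$ would give terms of unbounded perverse degree as $j\to\infty$. So $F_\beta$ preserves the $s$-finite complexes.

By Lemma~\ref{lem:rightcell}, the number $n=\tp(F_\beta B_y)$ depends only on $s$. On $s$-finite linear complexes, the functor $\pH{n}(F_\beta-)$ is right exact and kills no simple object. So it kills no non-zero object. It follows that $\tp(F_\beta^jB_y)=jn$ for $j\geq1$, and hence $n\leq0$. The same holds for $\beta^{-1}$, so $F_\beta$ is t-exact on $K^b(\cC_C)$.

Let $k=\tp X_\beta\geq0$. If $\pH{k}(X_\beta)$ had a simple quotient $B_y$ with $y\in C$, then $\pH{k+1}(X_\beta B_{y^{-1}})$ would surject onto $\pH{1}(B_yB_{y^{-1}})\neq0$. This contradicts t-exactness. So $k=0$, and $R$ is the only simple quotient. Dually, $X_\beta$ has no negative perverse cohomology, and $R$ is its only simple subobject. As $R$ occurs once, $X_\beta$ is a perverse shift of $R$. Now apply Lemma~\ref{lem:unit}.
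\end{proof}

\section{Main results}\label{sec:main}

We first compare different cells.

\begin{prop}\label{prop:up}
Let $W$ be infinite and let $J$ be a two-sided cell with $a=\af(J)\geq2$. Assume that $J$ has infinitely many right cells or meets a finite standard parabolic subgroup. Then there is a two-sided cell $J'\neq\{1\}$ strictly above $J$ such that
\[ \tp_{J'}F\leq\tp_JF+2a\qquad\text{for all }F\in K^b(\cB). \]
\end{prop}
\begin{proof}
We consider sequences $Y=(Y_n)_{n\geq0}$ of linear complexes over $\cM$. If $J$ has infinitely many right cells, call $Y$ \emph{small} when the terms of all the $Y_n$ together lie in finitely many right cells. Otherwise call $Y$ \emph{small} when the $Y_n$ have bounded Loewy length. In both cases small sequences are closed under subquotients and extensions. We check three further properties.
\begin{enumerate}
\item If $Y$ is small, so is each $\pH{j}(B_sY)$.
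\item If $x\in J$, then each $\pH{j}(B_xY)$ is small, for arbitrary $Y$.
\item For some $s$ and $Y$, the sequence $\pH{-1}(B_sY)$ is not small.
\end{enumerate}
By \eqref{eq:tri}, $\pH{-1}(B_sY)\cong Y$ if all $Y_n$ are $s$-finite. So for (iii) it suffices to find an $s$-finite sequence which is not small.

Suppose that there are infinitely many right cells. If $y'\sim_Ry$, then $B_sB_{y'}$ is a shifted summand of some $B_sB_yB_z$. By (C1), its summands in $\cM$ lie in the right cells of the summands of $B_sB_y$. This gives (i). The terms of $B_xY_n$ lie in the right cell of $x$, which gives (ii). Infinitely many right cells share a left descent $s$, which gives (iii).

Suppose that there are finitely many right cells. A semisimple linear complex has zero differential, and so has its product with $B_s$. Induction on the Loewy length gives (i). Properties (ii) and (iii) follow from Lemma~\ref{lem:proj}(iii) and Proposition~\ref{prop:loewy}.

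Now let $X=(X_n)$ be a sequence in $K^b(\cM)$ with uniformly bounded perverse degrees. Let $\tp^\infty X$ be the largest $j$ for which $\pH{j}(X)$ is not small, or $-\infty$ if there is none. For $x\in W$, let $\amp(x)\leq a$ be the supremum of $\tp^\infty(B_xY)$ over all sequences $Y$ of linear complexes. By (i), the sequences with $\tp^\infty=-\infty$ are stable under $K^b(\cB)$. Truncation therefore gives
\begin{equation}\label{eq:amp}
\tp^\infty(FX)\leq\tp_JF+\tp^\infty X,\qquad \tp^\infty(B_xX)\leq\amp(x)+\tp^\infty X .
\end{equation}

Among the two-sided cells on which $\amp$ is not identically $-\infty$, choose $J'$ with $a'=\af(J')$ maximal. It lies strictly above $J$ by (ii), and it is not $\{1\}$ by (iii). By (C1), $\amp=-\infty$ on all cells below $J'$. Let $k$ be the maximum of $\amp$ on $J'$. Choose $x_0\in J'$ and a sequence $Y$ of linear complexes with $\tp^\infty(B_{x_0}Y)=k$.

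Let $x\in J'$, and let $G$ be the minimal complex of $FB_x$ in $K^b(\cB)$. Its terms lie in $J'$ or below, and we may assume that some lie in $J'$. Order the terms by increasing perverse degree, and then by decreasing cohomological degree. This gives a filtration of $G$ by subcomplexes. Let the last term in $J'$ be a shift of $B_{x'}$, of perverse degree $n$. Then $n=\tp(FB_x)$ in $K^b(\cC_{J'})$.

By (C3) there are $u,z\in J'$ such that $B_{x_0}(-2a')$ is a summand of $B_uB_{x'}B_z$. Apply the functor $B_u(-)B_zY$ to the filtration of $G$. The terms below $J'$ give sequences with $\tp^\infty=-\infty$. The terms in $J'$ give $\tp^\infty\leq n+2a'+k$, with equality for the last one. The long exact sequences, read modulo small sequences, and \eqref{eq:amp} now give
\[ n+2a'+k=\tp^\infty(B_uFB_xB_zY)\leq\tp_JF+3k . \]
Since $k\leq a$, we get $n\leq\tp_JF+2a$.
\end{proof}

\begin{lem}\label{lem:normal}
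For a left cell $L$, the following subgroup of $Br$ is normal:
\[ N_L=\{\beta\mid F_\beta B_y\cong B_y\text{ in }K^b(\cC_L)\text{ for all }y\in L\}. \]
\end{lem}
\begin{proof}
By \eqref{eq:tri}, the subcategory $F_sK^{\leq0}$ is generated under extensions by the shifts of the $B_y$ of perverse degree $\leq1$ if $sy<y$, and $\leq0$ if $sy>y$. It is therefore preserved by $N_L$. So for $\beta\in N_L$, the braid $\sigma_s^{-1}\beta\sigma_s$ acts by a t-exact equivalence, and it permutes the simple objects $B_y(n)[-n]$ of the heart. These have distinct classes in the Grothendieck group, on which the braid acts trivially. Hence $\sigma_s^{-1}\beta\sigma_s\in N_L$. The same argument with $E_sK^{\geq0}$ shows that $\sigma_s\beta\sigma_s^{-1}\in N_L$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(W,S)$ be an infinite irreducible Coxeter system of finite rank, and let $L\neq\{1\}$ be a left cell. Assume:
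\begin{itemize}
\item[$(*)$] each two-sided cell $J\geq_{LR}L$ with finitely many right cells meets a finite standard parabolic subgroup.
\end{itemize}
If $\beta\in Br$ satisfies $F_\beta B_y\cong B_y$ in $K^b(\cC_L)$ for all $y\in L$, then $\beta=1$. In particular, $Br$ acts faithfully on $K^b(\cC_L)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:rightcell}, the subgroup $N_L$ is bounded on the two-sided cell containing $L$. Among the cells $J\geq_{LR}L$ other than $\{1\}$ on which $N_L$ is bounded, choose one with $\af(J)$ minimal. Proposition~\ref{prop:up} and (C1) show that $\af(J)=1$. So $J=C$ by \eqref{eq:dihedral}. Lemma~\ref{lem:normal} and Proposition~\ref{prop:C} give $N_L=\{1\}$.
\end{proof}

\begin{cor}[Faithfulness on all non-trivial cells]\label{cor:main}
Let $(W,S)$ be an infinite irreducible Coxeter system of finite rank. The conclusion of Theorem~\ref{thm:main} holds for every left cell $L\neq\{1\}$ in each of the following cases:
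\begin{enumerate}
\item $W$ is an affine Weyl group;
\item $m_{st}=\infty$ for some $s,t\in S$;
\item $m_{st}\geq3$ for all $s\neq t$;
\item $W$ has rank three.
\end{enumerate}
Without any of these assumptions, it holds for every $L\neq\{1\}$ with $\af(L)\leq2$.
\end{cor}
\begin{proof}
We verify $(*)$. The cells $\{1\}$ and $C$ meet finite parabolic subgroups. So does every cell of $\af$-value $2$, by \eqref{eq:dihedral} and (C1). This proves the last statement. In case (ii), no cell other than $\{1\}$ and $C$ has finitely many right cells, by Proposition~\ref{prop:infty}. In the other cases every two-sided cell meets a finite standard parabolic subgroup. For (i) this is \cite[Theorem 4.8]{Lu2}. For (iii), and for the non-affine groups in (iv), it follows from the descriptions of the cells in \cite{Xie} and \cite{GX}, by which each two-sided cell contains the longest element of such a subgroup.
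\end{proof}

\begin{ex}\label{ex:S4}
The assumption that $W$ is infinite cannot be dropped. Let $W=S_4$ and $L=\{s_1s_3,\,s_2s_1s_3\}$. An element of $L$ has left descent $s_1$ if and only if it has left descent $s_3$, and $\kl{s_1}$ and $\kl{s_3}$ act in the same way on the cell module. The proof of Lemma~\ref{lem:normal} gives $F_{s_1}K^{\leq0}=F_{s_3}K^{\leq0}$, and then $\sigma_1^{-1}\sigma_3\in N_L$.
\end{ex}

\begin{remark}
Hypothesis $(*)$ is used only once, to produce a first $\lambda$-object in Step 2 of Proposition~\ref{prop:loewy}. Lusztig's conjecture would remove it for all infinite irreducible groups. We do not know how to do without it in the cases not covered by Corollary~\ref{cor:main}.
\end{remark}

\end{document}
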